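\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\wt}{wt}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Left}{\mathtt{L}}
\newcommand{\Right}{\mathtt{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\Sy}{\mathfrak{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Sch\"utzenberger bijection for colored lattice models at generic $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafsson and Westerlund generalized the Gamma-Delta duality to an equality between the partition functions of left-moving and right-moving lattice models with $m$ colors. In the crystal limit they refined it to a bijection of states, the Sch\"utzenberger involution. Away from this limit the two sides can have different numbers of states.

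We extend the duality to models with $m$ colors and $n$ supercolors and with fermionic or bosonic columns, including metaplectic Iwahori ice, and we prove it bijectively for generic $q$. When no color or supercolor is repeated on the boundary, we construct a weight-preserving bijection of states from reflections on a discrete cylinder. In general every state splits into a bounded number of states of this kind. In the crystal limit with $n=1$ the bijection becomes the Sch\"utzenberger involution. We also obtain packets of states that are the same for all members of the family, and show that any decomposition into packets must sometimes contain a packet of size exponential in the rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}
In this paper we prove a left-right duality for lattice models with two palettes and refine it to a bijection that is valid for generic values of the deformation parameter.

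The starting point is \cite[Theorem~A]{GW}. It states that a family of right-moving models with $m$ colors, attached to $U_q(\widehat{\mathfrak{gl}}(m|1))$, has the same partition functions as a family of left-moving models once the order of the rows is reversed. By \cite[Theorem~B]{GW} this equality comes from a bijection of states in the crystal limit. For generic $q$ there is no such bijection in general \cite[Figure~2]{GW}.

Our models have $m$ \emph{colors} and $n$ \emph{supercolors}. In a row of type $\Right$ the colors move right and the supercolors move left, and in a row of type $\Left$ the directions are interchanged. The family of \cite{GW} has $n=1$, the only supercolor being the unoccupied horizontal edge. The weights depend on a parameter $t$, which plays the role of $q^{\pm 2}$, and on crossing parameters $X_{ab}$.

A system with $r$ rows is specified by a top boundary $\mu$ and by the colors $\sigma=(\sigma_1,\dots,\sigma_r)$ and supercolors $\theta=(\theta_1,\dots,\theta_r)$ that leave through the rows. We write $\Sy^\Right_{\mu,\sigma,\theta}$ or $\Sy^\Left_{\mu,\sigma,\theta}$ for its set of states when all rows have the indicated type. The row parameters are $\z=(z_1,\dots,z_r)$, and $w_0$ reverses an $r$-tuple.

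\begin{maintheorem}\label{thm:A}
For all $m,n\geq 1$, every model of Section~\ref{sec:models} and all boundary data,
\[
Z(\Sy^\Right_{\mu,\sigma,\theta})(\z)=Z(\Sy^\Left_{\mu,w_0\sigma,w_0\theta})(w_0\z).
\]
\end{maintheorem}

This contains \cite[Theorem~A]{GW}. It also gives a dual for the metaplectic Iwahori model of \cite{BBBG:metahori}, whose quantum group is $U_q(\widehat{\mathfrak{gl}}(m|n))$, and it covers models with bosonic columns or with columns of both kinds.

The second palette also explains why the duality fails to be a bijection. The only obstruction is the repetition of a color or supercolor on the boundary, which cannot be avoided when $n=1$ and $r>1$.

\begin{maintheorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that neither $\sigma$ nor $\theta$ has a repeated entry. There is an explicit bijection $\Sch:\Sy^\Right_{\mu,\sigma,\theta}\to\Sy^\Left_{\mu,w_0\sigma,w_0\theta}$, independent of $t$ and $X$, such that
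\[
\wt(\Sch(\st))(w_0\z)=\wt(\st)(\z).
\]
\item[(ii)] For arbitrary $\sigma$ and $\theta$, the weight of each state is the sum of the weights of its \emph{lifts}, which are obtained by making the repeated colors and supercolors distinct. A state has at most $\prod_{k=1}^r(k!)^2$ lifts. The map $\Sch$ is a bijection from the lifts of the $\Right$-states to the lifts of the $\Left$-states, and it respects weights as in \textup{(i)}.
\end{enumerate}
\end{maintheorem}

The two parts are proved as Theorems~\ref{thm:standard} and~\ref{thm:lifted}, and Theorem~\ref{thm:A} follows by summing over lifts. The proofs use no Yang--Baxter equation and no computer calculation. In particular, they give a short bijective proof of the original $\Gamma$-$\Delta$ duality.

\subsection{Background and motivation}
The $\Gamma$-$\Delta$ duality was first proved by Brubaker, Bump and Friedberg in the book \cite{BBF}, where it yields the functional equations of Weyl group multiple Dirichlet series. It was translated into lattice models in \cite{BBCFG} and reproved with a Yang--Baxter equation in \cite{BBBGray}. Gustafsson and Westerlund extended that proof to the family of \cite{BBBG:duality}. We follow the outer structure of these arguments: one changes the type of the bottom row and moves it upwards past the rows of the other type. What is new is the way in which two rows are exchanged.

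Bijective row exchanges were known for five-vertex models and their relatives. Besides \cite{GW}, see the hybrid pipe dreams of Knutson and Udell \cite{KU} and of Xiao, Xiong and Zhang \cite{XXZ}. Knutson and Zinn-Justin \cite{KZJ} study generic pipe dreams with rows of two types. In the presence of a deformation parameter one often replaces bijections by probabilistic ones \cite{BP,Petrov}, and a partial $(q,t)$-Bender--Knuth involution of that kind is given in \cite{SV}. Our map is deterministic. Its basic step is a reflection $Y\mapsto P+Q-Y$, as in the Berenstein--Kirillov form \cite{KB} of the Bender--Knuth involution \cite{BK}, but it takes place on the cylinder familiar from cylindric partitions \cite{GK}.

Models with two palettes moving in opposite directions were introduced in \cite{BBBG:metahori}, and bosonic ones were studied by Blum \cite{Blum}. The passage from (i) to (ii) in Theorem~\ref{thm:B} is a color merging argument. This technique is well established \cite{BW,ABW,BBBG:Iwahori,BN,Blum}, and we prove the version that we need in Lemma~\ref{lem:split}.

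It was observed in \cite{BBF} that the duality seems to break up into identities between small \emph{packets} of states. It was proposed in \cite[Section~3.4]{GW} to look for packets that are common to the whole family. Theorem~\ref{thm:B} produces such packets (Corollary~\ref{cor:packets}). We do not claim that they are minimal. However, no choice of packets can be uniformly small: for $r$ divisible by $3$ there are Iwahori systems in which every decomposition has a packet with at least $2^{r/3}$ states (Proposition~\ref{prop:large}).

\subsection{Crystal specialization}
At $t=0$ the lifts are no longer needed, and we obtain an extension of \cite[Theorem~B]{GW} to any number of supercolors.

\begin{maintheorem}\label{thm:C}
For the crystal models of Section~\ref{sec:special}, with any $m$, $n$ and boundary data, $\Sch$ induces a weight-respecting bijection between the $\Right$-states and the $\Left$-states of non-zero weight. For the crystal model of \cite{GW} this bijection is the Sch\"utzenberger involution on Gelfand--Tsetlin patterns.
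\end{maintheorem}

\subsection{Outline}
Section~\ref{sec:models} defines the models and compares them with those in the literature. In Section~\ref{sec:exchange} we construct the bijection for distinct colors and supercolors. Section~\ref{sec:split} removes this assumption and treats packets. The crystal limit is the subject of Section~\ref{sec:crystal}.

\section{The families of lattice models}\label{sec:models}

\subsection{Setup}
Let $I=\ZZ/m\ZZ$ be the palette of colors and $J=\ZZ/n\ZZ$ the palette of supercolors. We regard them as disjoint and call their elements \emph{labels}. A point $(\xi,\eta)$ of the cylinder
\[
\mathcal C_{m,n}=\ZZ^2/\ZZ(m,-n)
\]
has color $\xi \bmod m$ and supercolor $\eta\bmod n$. Put $e_1=(1,0)$ and $e_2=(0,1)$. The relations $P<P+e_1$ and $P<P+e_2$ generate a partial order, since $n\xi+m\eta$ increases along both steps. The points of one color form a chain with step $e_2$, and the points of one supercolor form a chain with step $e_1$.

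The \emph{columns} of a model are the elements of a finite subset $\Omega\subset\mathcal C_{m,n}$ which is convex: if $P<Y<Q$ and $P,Q\in\Omega$, then $Y\in\Omega$. They are listed from left to right in any order that extends $<$. We also fix a \emph{height} $h:\mathcal C_{m,n}\to\ZZ$ of the form $h(\xi,\eta)=h_1(\xi)+h_2(\eta)$. The height of a multiset of columns is the sum of the heights of its elements.

Let $t$ be an indeterminate. For labels $a,b$ in the same palette, choose $X_{ab}$ in a field containing $\mathbb Q(t)$ such that
\begin{equation}\label{eq:X}
X_{ab}X_{ba}=t\quad(a\neq b),\qquad x_a:=X_{aa}\in\{1,-t\}.
\end{equation}
A column with labels $i\in I$ and $j\in J$ is \emph{bosonic} if $x_i=x_j$ and \emph{fermionic} otherwise.

Each horizontal edge carries one label, and each vertical edge carries an occupancy $k\geq 0$. In a row of type $\Right$ the colors are right-moving and the supercolors left-moving. In a row of type $\Left$ it is the other way around. Consider a vertex, and let $u$ and $w$ be the right-moving and the left-moving label of its column. The possible configurations and their weights are
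\begin{equation}\label{eq:weights}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|c|c|}
\hline
&\text{left}&\text{right}&\text{top}&\text{bottom}&\text{weight}\\
\hline
\text{pass, $a$ right-moving}&a&a&k&k&X_{au}^k\\
\text{pass, $a$ left-moving}&a&a&k&k&X_{wa}^k\\
\text{fork}&w&u&k+1&k&1\\
\text{join}&u&w&k-1&k&\gamma_k\\
\hline
\end{array}
\end{equation}
where
\[
\gamma_k=(x^{2k}-t^k)/x,\qquad x=x_u.
\]
There is one exception. A vertical edge in a fermionic column is \emph{overfull} if its occupancy is at least $2$, and a vertex with an overfull edge has weight $0$. Note that $\gamma_0=0$ and $\gamma_1=1-t$ for both values of $x$. Forks and joins are together called \emph{turns}.

\subsection{Boundary conditions}
Take $r$ rows, numbered from the top, with types $\Theta\in\{\Left,\Right\}^r$. Let $\sigma\in I^r$ and $\theta\in J^r$. In row $p$, the right-moving one of $\sigma_p,\theta_p$ is placed on the right boundary and the left-moving one on the left boundary. The bottom boundary is empty. The top boundary is a multiset $\mu$ of $r$ columns with no overfull edge.

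A \emph{state} is a filling of the remaining edges in which every vertex occurs in \eqref{eq:weights}. The set of states is denoted by $\Sy^\Theta_{\mu,\sigma,\theta}$. It is convenient to keep the states with overfull edges, which have weight zero, and we call the other states \emph{admissible}.

The \emph{levels} of a state are the multisets $\mu=\mu^0,\mu^1,\dots,\mu^r=\varnothing$, where $\mu^p$ records the occupancies below row $p$. They determine the state. We set
\[
\wt(\st)(\z)=\prod_{p=1}^r z_p^{\,h(\mu^{p-1})-h(\mu^p)}\cdot\prod_{\text{vertices}}(\text{vertex weight}),
\qquad Z(\Sy)=\sum_{\st\in\Sy}\wt(\st).
\]
Labels are conserved at each vertex. Hence the labels of the columns in $\mu^{p-1}$ are those of the columns in $\mu^p$ together with $\sigma_p$ and $\theta_p$, counted with multiplicity. All the definitions are symmetric under interchanging the two palettes, the two coordinates and the two row types.

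\subsection{Specializations}\label{sec:special}
The usual grid is obtained from
\[
h(\xi,\eta)=N-\eta-n\lfloor(\xi-1)/m\rfloor,\qquad \Omega_N=\{P: 0\leq h(P)<N\}.
\]
This set is convex because $h$ is weakly decreasing. We list it by decreasing height and then by the colors $1,\dots,m$. It consists of $N$ blocks of $m$ columns, and the supercolor changes cyclically from one block to the next.

\begin{itemize}
\item \emph{The family of \cite{GW}.} Take $\Omega_N$ with $n=1$ and $t=q^2$. Let $X_{ab}=\mathfrak X_{a,b}$ for colors and $x_j=1$ for the supercolor. Then \eqref{eq:weights} gives the unfused weights of \cite[Section~2.2]{GW} at $\Phi=z=1$.

In that paper $\Phi$ occurs once for every occupied bottom edge of a vertex, giving the global factor $\Phi^{r(r-1)/2}$. A factor $z$ in an $\Right$-row, or $z^{-1}$ in an $\Left$-row, occurs whenever the left edge of a vertex has the color of its column. Over row $p$ these factors multiply to $z_p^{h(\mu^{p-1})-h(\mu^p)}$ for type $\Right$, and to $z_p^{-N}$ times this for type $\Left$. Thus Theorem~\ref{thm:A} becomes the duality of \cite{GW}, including its normalizing factor $(z_1\cdots z_r)^N$.

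\item \emph{Metaplectic Iwahori ice.} Take $\Omega_N$ and $t=v$. For colors let $X_{ab}=t$ if $a<b$ and $X_{ab}=1$ if $a\geq b$. For supercolors let $X_{ab}=g(a-b)$, where the formal Gauss sums satisfy $g(0)=-t$ and $g(a)g(-a)=t$ for $a\neq0$. Up to the numbering of the supercolors, the $\Right$-model is the monochrome model of \cite{BBBG:metahori}. We call the case $n=1$ the \emph{Iwahori model}.

\item \emph{Bosonic models.} If all $x_a=1$, then $\gamma_k=1-t^k$, and we get models of the kind studied in \cite{BN,Blum}.

\item \emph{Crystal models.} Let $x_i=1$ for all colors, $x_j=-t$ for all supercolors, and $X_{ab}\in\{1,t\}$ for $a\neq b$. Then set $t=0$. The Iwahori model gives in this way the crystal model of \cite{GW}.
\end{itemize}

\section{Row exchanges and the duality for distinct labels}\label{sec:exchange}

A system is \emph{standard} if neither $\sigma$ nor $\theta$ has a repeated entry. In this section we prove the following.

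\begin{theorem}\label{thm:standard}
For standard systems there is a bijection $\Sch:\Sy^\Right_{\mu,\sigma,\theta}\to\Sy^\Left_{\mu,w_0\sigma,w_0\theta}$, independent of $t$ and $X$, with $\wt(\Sch(\st))(w_0\z)=\wt(\st)(\z)$.
\end{theorem}

\begin{lemma}\label{lem:S}
In a state of a standard system no label occurs twice on a level, so all occupancies are $0$ or $1$. Moreover, no label passes an occupied column that has the same label.
\end{lemma}

\begin{proof}
The first claim follows from the conservation of labels. Suppose that $a$ passes an occupied column with label $a$, and follow $a$ along the row against its direction of motion. The boundary edge on that side carries a label from the other palette, so we reach a fork. Its column also has the label $a$ and an occupied top edge. Then $a$ occurs twice on the level above the row, a contradiction.
\end{proof}

The main step is the exchange of two rows. Let $s_p$ be the transposition of $p$ and $p+1$.

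\begin{proposition}\label{prop:exchange}
For a standard system with $\Theta_p\neq\Theta_{p+1}$ there is a bijection
\[
\tau_p:\Sy^\Theta_{\mu,\sigma,\theta}\to\Sy^{s_p\Theta}_{\mu,s_p\sigma,s_p\theta}
\]
which changes only the level $\mu^p$, is independent of $t$ and $X$, and satisfies $\wt(\tau_p\st)(s_p\z)=\wt(\st)(\z)$.
\end{proposition}

\begin{proof}
Fix the levels $\lambda=\mu^{p-1}$ and $\nu=\mu^{p+1}$. Let $A$ be the set of fillings of the two rows with the $\Right$-row on top, and $B$ the set of fillings with the $\Left$-row on top. Each row keeps its boundary labels and its row parameter. We construct a weight-preserving bijection $A\to B$.

\smallskip
\emph{Step 1: rigid and free gaps.}
A \emph{gap} is the space between two consecutive columns, or one of the two side boundaries. At each gap a filling has a pair of labels $(a,b)$, with $a$ in the $\Right$-row and $b$ in the $\Left$-row. Consider a column with color $i$ and supercolor $j$, and let $d\in\{0,\pm1\}$ be its occupancy in $\lambda$ minus its occupancy in $\nu$. Read from left to right, the turns are
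\begin{equation}\label{eq:turns}
\Right\text{-fork and }\Left\text{-join}:\ j\to i,
\qquad
\Right\text{-join and }\Left\text{-fork}:\ i\to j.
\end{equation}
So in the free abelian group on the labels, $a-b$ increases by $d(i-j)$ across the column. At each gap the element $a-b$ is therefore the same for all fillings in $A$ and in $B$.

Call the gap \emph{free} if $a=b$ and \emph{rigid} otherwise. At a rigid gap the pair $(a,b)$ itself is the same for all fillings. The two boundary gaps are rigid. A maximal run of free gaps is called a \emph{window}. It lies between an \emph{opening} column on its left and a \emph{closing} column on its right.

If $d=\pm1$, exactly one row turns. If $d=0$, either both rows pass, or one forks and the other joins. In the last case both adjacent gaps are free by \eqref{eq:turns}. An opening or closing column has $d=\pm1$, and the pair on its rigid side is $(i,j)$ or $(j,i)$.

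\smallskip
\emph{Step 2: columns between two rigid gaps.}
Here the two pairs of labels determine the filling, and it exists for one order of the rows if and only if it exists for the other. If $d=0$, both rows pass and the two weights are equal.

If $d=1$, one row forks. The other row passes with a label different from $i$ and $j$, and it sees occupancy $1$ when it is on top and $0$ when it is below. By \eqref{eq:weights}, the weight in $B$ divided by the weight in $A$ is as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
&\text{a color passes}&\text{a supercolor passes}\\
\hline
(j,b)\to(i,b)&X_{ib}&X_{bj}\\
(a,i)\to(a,j)&X_{ai}^{-1}&X_{ja}^{-1}
\end{array}
\]
For $d=-1$ the arrows are reversed and the ratios are inverted. In all cases the ratio equals $\rho(\text{right pair})/\rho(\text{left pair})$, where
\[
\rho(a,b)=\begin{cases}X_{ab}&a,b\in I,\\ X_{ba}^{-1}&a,b\in J,\\ 1&\text{otherwise.}\end{cases}
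\]
The first and the last pair in a maximal run of rigid gaps each consist of a color and a supercolor, so $\rho=1$ there. The ratios along the run therefore multiply to $1$.

\smallskip
\emph{Step 3: the fillings of a window.}
At an opening or closing column, the passing row carries $i$ or $j$. By Lemma~\ref{lem:S} it sees occupancy $0$. Hence the upper row forks if $d=1$ and the lower row joins if $d=-1$. The weight is $1$ or $1-t$ respectively, for both orders of the rows. By \eqref{eq:turns} the turn is $j\to i$ in $A$ and $i\to j$ in $B$. In $A$ the window therefore begins with the color of its opening column and ends with the supercolor of its closing column. In $B$ the palettes are interchanged.

A column inside the window has $d=0$. Call it \emph{full} if it belongs to both $\lambda$ and $\nu$, and \emph{empty} if it belongs to neither. Since the middle occupancy is $0$ or $1$, the possibilities are these.
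\begin{itemize}
\item Both rows pass an empty column. The weight is $1$.
\item Both rows pass a full column. Their common label is not $i$ or $j$ by Lemma~\ref{lem:S}, so the weight is $t$ by \eqref{eq:X}.
\item At an empty column the upper row joins and the lower row forks. The weight is $1-t$, and the common label changes by $i\to j$ in $A$ and by $j\to i$ in $B$.
\item At a full column the upper row forks and the lower row joins. The weight is $1-t$, and the common label changes by $j\to i$ in $A$ and by $i\to j$ in $B$.
\end{itemize}
A filling of the window is thus the same as a sequence of turning columns
\begin{equation}\label{eq:zigzag}
P_0,\ Y_1,\ P_1,\ \dots,\ Y_k,\ P_k\qquad(k\geq1),
\end{equation}
listed from left to right, with the following properties. The columns $P_0$ and $P_k$ are the opening and closing columns, the other $P_s$ are full, and the $Y_s$ are empty. In $A$, the column $Y_s$ has the color of $P_{s-1}$ and the supercolor of $P_s$. In $B$, it has the supercolor of $P_{s-1}$ and the color of $P_s$. If the window contains $f$ full columns, then in both cases the vertex weights inside it multiply to $(1-t)^{2k-1}t^{f-k+1}$.

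\smallskip
\emph{Step 4: the reflection.}
Take a sequence \eqref{eq:zigzag} for $A$. Then $Y_s=P_{s-1}+\beta e_2$ and $P_s=Y_s+\alpha e_1$ with $\alpha,\beta>0$. Using the group law of $\mathcal C_{m,n}$, put
\begin{equation}\label{eq:flip}
Y_s'=P_{s-1}+P_s-Y_s=P_{s-1}+\alpha e_1 .
\end{equation}
We have $P_{s-1}<Y_s'<P_s$, so by convexity $Y'_s$ is a column between $P_{s-1}$ and $P_s$. It has the supercolor of $P_{s-1}$ and the color of $P_s$. It is not full, because $P_{s-1}$ belongs to $\lambda$ or $\nu$ and no supercolor occurs twice on a level. So it is empty.

Replacing every $Y_s$ by $Y_s'$, in every window, gives a filling in $B$. The formula $Y\mapsto P_{s-1}+P_s-Y$ defines the inverse map in the same way. By Steps 2 and 3 this bijection preserves the product of the vertex weights.

\smallskip
\emph{Step 5: the row parameters.}
Let $\kappa$ and $\kappa'$ be the middle levels of corresponding fillings in $A$ and $B$. As formal sums of columns,
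\[
\kappa+\kappa'-\lambda-\nu=\sum_{\text{windows}}\ \sum_{s}\bigl([Y_s]+[Y_s']-[P_{s-1}]-[P_s]\bigr).
\]
Indeed, the left side vanishes at the columns of Step~2 and at the full columns that are passed. It is $-1$ at an opening or closing column and $-2$ at every other $P_s$. The empty columns inside a window that belong to $\kappa$ and $\kappa'$ are the $Y_s$ and the $Y'_s$ respectively.

Since $h=h_1+h_2$, we have $h(Y_s)+h(Y_s')=h(P_{s-1})+h(P_s)$. Hence $h(\lambda)-h(\kappa)=h(\kappa')-h(\nu)$ and $h(\kappa)-h(\nu)=h(\lambda)-h(\kappa')$. Each row therefore keeps the exponent of its parameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
The level $\mu^{r-1}$ is a single column $P$, with labels $\sigma_r$ and $\theta_r$. For either type, the last row consists of a fork at $P$ and passes of unoccupied columns, and its weight is $z_r^{h(P)}$. Changing its type from $\Right$ to $\Left$ while keeping all levels is therefore a weight-preserving bijection $\ell$. Set
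\begin{equation}\label{eq:Sch}
\Sch=\ell\,(\tau_{r-1}\,\ell)\,(\tau_{r-2}\tau_{r-1}\,\ell)\cdots(\tau_1\tau_2\cdots\tau_{r-1}\,\ell).
\end{equation}
Read from the right, this changes row $r$ to type $\Left$ and moves it to the top, then changes the original row $r-1$ and moves it to the second position, and so on. Every exchange involves two rows of different types. At the end all rows have type $\Left$, and they appear in reverse order together with their labels and parameters.
\end{proof}

\section{Splitting of labels and the general duality}\label{sec:split}

\subsection{Splitting one label}
We describe how to split a color $c$ into two colors $c'$ and $c''$. Supercolors are split in the same way, by the symmetry between the palettes.

Let $\pi:\ZZ\to\ZZ$ be a weakly increasing surjection that takes each value in the residue class $c$ twice and every other value once. Then $\pi(\xi+m+1)=\pi(\xi)+m$, so $(\xi,\eta)\mapsto(\pi(\xi),\eta)$ defines an order-preserving map $\pi:\mathcal C_{m+1,n}\to\mathcal C_{m,n}$.

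The \emph{split model} has the convex set of columns $\pi^{-1}(\Omega)$ and the height $h\circ\pi$. Its columns are listed by replacing each column of color $c$ with its two preimages, of colors $c'$ and $c''$ in this order. This extends the partial order. With $x=x_c$ we put
\begin{equation}\label{eq:splitX}
X_{c'c'}=X_{c''c''}=X_{c'c''}=x,\qquad X_{c''c'}=t/x.
\end{equation}
All other parameters are inherited from the original model, so \eqref{eq:X} holds.

Forgetting the primes and adding the occupancies of the two preimages maps a state of the split model to a state of the original one. Indeed, the only way for a row to turn in both preimages is a join of one of $c',c''$ and a fork of the other with the supercolor on the edge between them, and this maps to a pass of $c$. We denote this map on states by $\pi$ as well.

For a top boundary $\tilde\mu$ of the split model let $\chi(\tilde\mu)=\prod x^{-kl}$. The product is over the columns of color $c$, and $k,l$ are the occupancies of the two preimages.

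\begin{lemma}\label{lem:split}
Replace each entry $c$ of $\sigma$ by $c'$ or $c''$ in any fixed way. Then for every $\st\in\Sy^\Theta_{\mu,\sigma,\theta}$,
\[
\wt(\st)=\sum_{\pi(\tilde\st)=\st}\chi(\tilde\mu)\wt(\tilde\st).
\]
The sum is over the states of the split model with these side boundaries and with any top boundary $\tilde\mu$ that maps to $\mu$.
\end{lemma}

\begin{proof}
All terms have the same monomial in $\z$, so we only consider vertex weights. The \emph{inputs} of a vertex are its top edge and the horizontal edge on the side from which colors arrive. Its other two edges are its \emph{outputs}. Since the bottom boundary is empty, $\chi(\tilde\mu)$ is the product of the ratios $\chi(\text{top})/\chi(\text{bottom})$ over the vertices of $\st$ in columns of color $c$. We absorb each ratio into the weight of the two vertices lying over that vertex of $\st$.

We claim the following for every vertex of $\st$ whose top edge is not overfull: if preimages of its outputs are fixed, then the sum of the weights over all preimages of its inputs is the weight of the vertex.

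In a column whose color is not $c$ there is a single term, and it has the correct weight. The same holds for a pass of a label other than $c$. So consider a column of color $c$ and supercolor $j$ in an $\Right$-row. Put $y=x_j$, and let $(k,l)$ be the fixed bottom occupancies. The remaining sums are
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l}
\text{vertex}&\text{right edge}&\text{sum}\\
\hline
\text{pass}&c'&x^kx^l\\
\text{pass}&c''&(t/x)^kx^l+\gamma_k\cdot x^{l-k+1}\\
\text{fork}&c'&x^l\cdot x^{-l}\\
\text{fork}&c''&y^k\cdot x^{-k}\\
\text{join}&j&\gamma_ky^l\cdot x^l+(t/x)^k\gamma_l\cdot x^k
\end{array}
\]
where a factor following a dot is the ratio of the values of $\chi$. In the second line, either $c''$ passes both columns, or $c'$ joins and $c''$ forks. In the last line the left edge is $c'$ or $c''$.

The first two sums equal $x^{k+l}$ and the third equals $1$, as required. The fourth equals $1$ as well, because $x=y$ in a bosonic column, while in a fermionic column $k=0$ by the assumption on the top edge.

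The last sum is $\gamma_k(xy)^l+t^k\gamma_l$. In a bosonic column this is $\gamma_{k+l}$. In a fermionic column we have $xy=-t$ and $k+l\leq2$. The sum is then $1-t$ if $k+l=1$, and it is $0$ if $k=l=1$. If $k=2$ or $l=2$, then an edge of the split model is overfull and the weight is $0$ by definition. This proves the claim for $\Right$-rows.

For an $\Left$-row, reflect the picture from left to right, transpose $X$, and interchange $c'$ with $c''$. This preserves \eqref{eq:weights}, \eqref{eq:splitX} and $\chi$, so the same computation applies.

Now sum over the inputs one vertex at a time, from the top row down and within each row in the direction of the colors. By the claim, each step produces the weight of a vertex of $\st$, whatever the preimages of its outputs are. If $\st$ is admissible, we obtain $\wt(\st)$. Otherwise the first vertex with an overfull edge has a top edge that is not overfull, so it produces the factor $0$.
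\end{proof}

\subsection{Lifts and the duality}
Given $\sigma$ and $\theta$, we split first the supercolors and then the colors, until every label that occurs $k>1$ times on the boundary has been replaced by $k$ consecutive labels. We call these $k$ labels \emph{siblings}. They are assigned to the $k$ rows in reverse order, so that the first sibling goes to the lowest of these rows in the $\Right$-system. This gives standard boundary data $\tilde\sigma,\tilde\theta$.

From now on $\pi$ is the composite of the projections and $\chi(\tilde\mu)$ is the product of the factors from the individual splittings. It depends only on $\tilde\mu$, and it equals $1$ if $\mu$ has no repeated column. Define
\[
\widetilde\Sy^\Right=\bigsqcup_{\pi(\tilde\mu)=\mu}\Sy^\Right_{\tilde\mu,\tilde\sigma,\tilde\theta},
\qquad
\widetilde\Sy^\Left=\bigsqcup_{\pi(\tilde\mu)=\mu}\Sy^\Left_{\tilde\mu,w_0\tilde\sigma,w_0\tilde\theta},
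\qquad
\widetilde{\wt}=\chi(\tilde\mu)\wt .
\]
The \emph{lifts} of a state are its preimages under $\pi$.

\begin{theorem}\label{thm:lifted}
Every state $\st$ in $\Sy^\Right_{\mu,\sigma,\theta}$ or $\Sy^\Left_{\mu,w_0\sigma,w_0\theta}$ has at most $\prod_{k=1}^r(k!)^2$ lifts, and
\begin{equation}\label{eq:fiber}
\wt(\st)=\sum_{\pi(\tilde\st)=\st}\widetilde{\wt}(\tilde\st).
\end{equation}
The map $\Sch:\widetilde\Sy^\Right\to\widetilde\Sy^\Left$ is a bijection with $\widetilde{\wt}(\Sch(\tilde\st))(w_0\z)=\widetilde{\wt}(\tilde\st)(\z)$.
\end{theorem}

\begin{proof}
A level with $k$ elements is lifted by distributing among them $k$ prescribed colors and $k$ prescribed supercolors, namely those of the rows below it. This gives the bound. Equation \eqref{eq:fiber} follows by applying Lemma~\ref{lem:split} once for each splitting. The last claim is Theorem~\ref{thm:standard}, applied for each $\tilde\mu$.
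\end{proof}

This completes the proof of Theorem~\ref{thm:B}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:fiber}, the two partition functions are the sums of $\widetilde{\wt}$ over $\widetilde\Sy^\Right$ and $\widetilde\Sy^\Left$. The map $\Sch$ matches these sums term by term.
\end{proof}

\begin{example}\label{ex:three}
We revisit \cite[Figure~2]{GW}. Take the Iwahori model with $r=m=N=3$, and write $c_k$ for the column of color $c$ and height $k$. Let $\mu=\{2_2,1_1,3_0\}$ and $\sigma=(3,1,2)$, and consider the monomial $z_1z_2z_3$, so that $h(\mu^1)=2$ and $h(\mu^2)=1$.

The height of a color weakly decreases through an $\Right$-row and weakly increases through an $\Left$-row. This leaves two candidates for $\mu^1$ on each side. On the $\Left$-side, $\{1_2,3_0\}$ is impossible, since colors $1$ and $2$ would share a horizontal edge. The remaining candidates give the states
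\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{type}&\mu^1&\mu^2&\text{coefficient}\\
\hline
\Right&\{1_1,2_1\}&\{2_1\}&t(1-t)\\
\Right&\{2_2,1_0\}&\{2_1\}&-t(1-t)^2\\
\Left&\{1_1,3_1\}&\{3_1\}&t^2(1-t)
\end{array}
\]
So distinct colors alone do not suffice in Theorem~\ref{thm:B}(i).

Each of the two $\Right$-states has one lift. In the top row of the $\Left$-state the supercolor passes $1_1$ with weight $-t$. This vertex lifts either to a crossing of two siblings, of weight $-1$, or to a join and a fork, of weight $1-t$. Hence the $\Left$-state has two lifts, with coefficients $t(1-t)$ and $-t(1-t)^2$, and $\Sch$ matches them with the lifts of the two $\Right$-states.
\end{example}

\subsection{Packets}
A \emph{packet} consists of a subset of $\Sy^\Right_{\mu,\sigma,\theta}$ and a subset of $\Sy^\Left_{\mu,w_0\sigma,w_0\theta}$ whose total weights, evaluated at $\z$ and $w_0\z$ respectively, are equal.

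\begin{corollary}\label{cor:packets}
Form a graph on the states of the two systems by joining $\pi(\tilde\st)$ to $\pi(\Sch(\tilde\st))$ for every $\tilde\st\in\widetilde\Sy^\Right$. Its connected components are packets, and they do not depend on $t$ or $X$.
\end{corollary}

\begin{proof}
The map $\Sch$ restricts to a bijection between the lifts of the two sides of a component, so the first claim follows from Theorem~\ref{thm:lifted}. Neither $\pi$ nor $\Sch$ involves the parameters.
\end{proof}

States that are not admissible have weight zero and may be removed from these packets. We next show that large packets are unavoidable.

\begin{proposition}\label{prop:large}
For $r=3K$ there are boundary data for the Iwahori model such that every partition of the states into packets has a packet with at least $2^K$ admissible $\Right$-states.
\end{proposition}

\begin{proof}
Take $m=N=3K$ and place $K$ copies of the top boundary of Example~\ref{ex:three} side by side, each with its own three blocks and its own three colors. In the $\Right$-system let the copies exit from right to left, each through three consecutive rows as in the example. If a copy occupies the heights $H,H+1,H+2$, give each of its rows the exponent $H+1$. This defines a monomial $M$.

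In an $\Right$-state the total exponent of the first three rows is at least the total height in $\mu$ of the three colors that exit there. Equality holds for $M$, and it forces all other colors to stay in their columns in these rows. For $\Left$-states the same is true with the inequality reversed. By induction, the states with monomial $M$ are obtained by choosing a state from the table in Example~\ref{ex:three} for each copy. The colors that stay in place contribute a power of $-t$ which does not depend on the choices.

There is thus one such $\Left$-state and there are $2^K$ such $\Right$-states. Up to a common non-zero factor, the weights of the latter are powers of $t-1$. No non-empty sum of such powers vanishes, as one sees at $t=2$. Comparing coefficients of $M$, we conclude that a packet containing one of these $\Right$-states contains the $\Left$-state. Hence they all lie in the same packet.
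\end{proof}

\section{Crystal models and the Sch\"utzenberger involution}\label{sec:crystal}

In this section we prove Theorem~\ref{thm:C}. Assume that $x_i=1$ for colors, $x_j=-t$ for supercolors, and $X_{ab}\in\{1,t\}$ for $a\neq b$. All columns are then fermionic, so $\chi=1$. By \eqref{eq:splitX} the weights of states and of lifts are polynomial in $t$. We say that a state or a lift \emph{survives} if its weight is non-zero at $t=0$. The weight of a surviving state at $t=0$ is its monomial in $\z$.

We consider all the mixed systems that occur in \eqref{eq:Sch}. Their lifts are defined by letting each row keep its split labels, and \eqref{eq:fiber} holds for them by Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:survive}
In a surviving lift, no two sibling supercolors cross. The map $\pi$ is a bijection from the surviving lifts to the surviving states.
\end{lemma}

\begin{proof}
In a lift each boundary label traces a single path from the top to a side boundary. Two paths from one palette meet only where one of them passes a column occupied by the other. By \eqref{eq:weights}, such a crossing has weight $X_{ab}$ if $a$ is to the left of $b$ before it and to the right of $b$ after it.

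Let $a$ and $b$ be sibling supercolors with $a$ preceding $b$. Then $X_{ab}=-t$ and $X_{ba}=-1$. In the initial $\Right$-system the row of $b$ is above the row of $a$. During \eqref{eq:Sch} the row of $b$ has type $\Right$ for as long as it stays above the row of $a$, and afterwards the row of $a$ has type $\Left$. So either $b$ exits first and to the left, or $a$ exits first and to the right. In both cases $a$ ends up to the right of $b$. The last crossing of the two paths, if there is one, therefore has weight $-t$. This proves the first claim.

At $t=0$ all other vertex weights of a lift are $0$ or $1$. Hence the weight of a surviving lift at $t=0$ is its monomial in $\z$. Setting $t=0$ in \eqref{eq:fiber} shows that a state has exactly one surviving lift if it survives, and none otherwise.
\end{proof}

Since $\tau_p$ and $\ell$ preserve the weights of lifts, they induce weight-respecting bijections on surviving states. This proves the first statement of Theorem~\ref{thm:C}.

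Now take the Iwahori model. The Gelfand--Tsetlin pattern that \cite{GW} attaches to a surviving state consists of the heights of the elements of its levels. List three consecutive levels of a surviving lift from left to right as
\[
\lambda_0,\dots,\lambda_k,\qquad \kappa_1,\dots,\kappa_k,\qquad \nu_1,\dots,\nu_{k-1},
\]
and let $\kappa'_1,\dots,\kappa'_k$ be the middle level after exchanging the two rows between them.

\begin{proposition}\label{prop:BK}
The exchange acts as a Berenstein--Kirillov involution:
\[
h(\kappa'_s)=\min\bigl(h(\lambda_{s-1}),h(\nu_{s-1})\bigr)+\max\bigl(h(\lambda_s),h(\nu_s)\bigr)-h(\kappa_s),
\]
where terms involving $\nu_0$ or $\nu_k$ are omitted.
\end{proposition}

\begin{proof}
The formula is symmetric in $\kappa$ and $\kappa'$, so we may assume that the $\Right$-row is on top before the exchange. Write $\prec$ for the left-to-right order of the columns of the split model. All supercolors are siblings, so by Lemma~\ref{lem:survive} no supercolor passes an occupied column.

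In an $\Right$-row, count the occupied top edges to the left of a gap and subtract the number of occupied bottom edges there. The result is $1$ if the gap carries a color and $0$ otherwise. A vertex with an occupied bottom edge is a join or a pass of a color, so its left edge carries a color. This gives $\lambda_{s-1}\prec\kappa_s\preceq\lambda_s$. The mirrored argument for the $\Left$-row gives $\nu_{s-1}\prec\kappa_s\preceq\nu_s$.

Let $P$ be the rightmost of $\lambda_{s-1},\nu_{s-1}$ and let $Q$ be the leftmost of $\lambda_s,\nu_s$. Applying the same argument after the exchange, we get
\[
P\prec\kappa_s\preceq Q,\qquad P\preceq\kappa_s'\prec Q.
\]
No element of $\lambda$ or $\nu$, and no other element of $\kappa$ or $\kappa'$, lies strictly between $P$ and $Q$.

Suppose that $\kappa_s\neq Q$. Then $\kappa_s$ is one of the empty turning columns in a sequence \eqref{eq:zigzag}. A surviving lift turns at every full column of a window, because passing it has weight $t$. The neighbors of $\kappa_s$ in the sequence are therefore $P$ and $Q$, and \eqref{eq:flip} gives $\kappa_s'=P+Q-\kappa_s$. The same argument applies if $\kappa'_s\neq P$. In the remaining case $\kappa_s=Q$ and $\kappa'_s=P$.

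In all cases $h(\kappa_s)+h(\kappa_s')=h(P)+h(Q)$. This is the stated formula, since $h$ weakly decreases from left to right.
\end{proof}

In the notation of \cite{GW}, Proposition~\ref{prop:BK} says that $\tau_p$ acts on Gelfand--Tsetlin patterns as the involution $t_{r-p}$. The map $\ell$ does not change the pattern. Hence \eqref{eq:Sch} acts as $t_1(t_2t_1)\cdots(t_{r-1}\cdots t_1)$, which is the Sch\"utzenberger involution by \cite[Theorem~2.1]{KB}. This completes the proof of Theorem~\ref{thm:C}.

\end{document}
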